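\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\nor}{\mathcal{N}}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\outd}{\operatorname{out}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Flows on networks and \\ the Newton inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

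\begin{document}

\maketitle

\begin{abstract}
  We prove that the Ehrhart $h^*$-polynomial of the polytope of unit
  flows on any acyclic network is ultra-log-concave, and extend this to
  a larger class of polytopes. As a consequence, the log-concavity
  conjecture of Brenti, which is what remains of the Neggers--Stanley
  conjecture, holds for all naturally labelled posets of dimension two
  and for all labelled strongly planar posets. The proof rests on a new
  positive formula for the $h^*$-polynomial. We also answer a question
  of Chapoton on the flow polynomials of rooted trees: they satisfy
  Newton's inequalities, but their zeroes are dense in the complex
  plane.
\end{abstract}

\section*{Introduction}

The polynomials studied in this article form six families, included in
one another as follows.
\begin{equation*}
\xymatrix@C=7mm{
 \text{rooted trees} \ar[r] & \text{flow polytopes} \ar[r] & \text{reduced flow polytopes} \\
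 \text{linear trees} \ar[r]\ar[u] & \text{strongly planar posets} \ar[r]\ar[u] & \text{posets of dimension two} \ar[u]
}
\end{equation*}

The left column comes from the theory of Lie idempotents. In order to
expand the idempotents of Menous, Novelli and Thibon \cite{mnt} on
rooted trees, Chapoton \cite{chapoton} attached to every rooted tree
$T$ a polynomial $\xE_T$ counting closed flows, together with a
companion $\xF_T$ counting connected flows. For linear trees, both are
Narayana polynomials. He asked whether the zeroes of $\xE_T$ and
$\xF_T$ are always real and negative.

In the middle of the top line are the $h^*$-polynomials of the polytopes
of unit flows on acyclic networks. They include the Eulerian polynomials
and, as we will see, all the $\xE_T$. They are known to be unimodal in
the Gorenstein case \cite{bruns_romer,vonbell}, and real-rooted for some
families of networks. Real-rootedness in general is mentioned as an open
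problem in \cite{braun_jal}.

The bottom line consists of polynomials $W_P$, which count the linear
extensions of a poset $P$ by descents. Neggers and Stanley conjectured
that $W_P$ is real-rooted for every labelled poset. This is true for
Ferrers posets \cite{brenti} and for naturally labelled series-parallel
posets \cite{wagner}, but Br\"and\'en \cite{branden_counter} and
Stembridge \cite{stembridge} found counterexamples of width two. The
weaker conjecture that $W_P$ is log-concave, stated by Brenti
\cite{brenti}, has survived. Unimodality is known for graded and
sign-graded posets \cite{reiner_welker,branden_sign}. Log-concavity was
proved for naturally labelled posets of width two by Alexandersson and
Jal \cite{alex_jal}.

The family at the top right is introduced here in order to contain all
the others. Its polytopes are projections of flow polytopes along
suitable cycles of the network.

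Throughout the diagram, the main reason to hope for real zeroes is that
they would imply Newton's inequalities. A polynomial
$h_0+h_1z+\dots+h_\nu z^\nu$ is \textbf{ultra-log-concave of order
$\nu$} if its coefficients are nonnegative, no zero coefficient lies
between two nonzero ones, and
\begin{equation*}
  \frac{h_k^2}{\binom{\nu}{k}^2}\ \geq\
  \frac{h_{k-1}}{\binom{\nu}{k-1}}\,\frac{h_{k+1}}{\binom{\nu}{k+1}}
  \qquad\text{for } 0<k<\nu .
\end{equation*}
Such a polynomial is log-concave and unimodal.

Our main result (Theorem \ref{main}) is that these inequalities hold in
the whole diagram: \emph{the $h^*$-polynomial of a reduced flow polytope
of dimension $D$ is ultra-log-concave of order $D$}. To our knowledge,
even unimodality is new for general flow polytopes. We deduce Brenti's
conjecture, in this stronger form, for all naturally labelled posets of
dimension at most two (Theorem \ref{dim_two}) and for all labellings of
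strongly planar posets (Theorem \ref{planar}). This covers the descent
polynomials of lower intervals in the weak order on permutations, and
those of standard tableaux of any skew shape. The case of arbitrary
posets is not settled here.

Real-rootedness, on the other hand, already fails completely at the top
left corner. The zeroes of the polynomials $\xE_T$ are dense in $\CC$,
and so are those of the $\xF_T$ (Theorem \ref{dense}). This answers the
question of Chapoton, and the one about flow polytopes, in the negative.

The proof of the main result starts from the equation for flows on trees
in \cite{chapoton}, whose kernel $1/(1-t)+b/t$ becomes $(1+u)(1+b/u)$
after a M\"obius change of variable. On a general network, we perform
one such change at every vertex, chosen to send the source to $0$ and
the sink to $\infty$. The denominator of the Ehrhart series then splits
off, and the numerator becomes a positive sum of values of a Kostant
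partition function (Theorem \ref{formula}). A degenerate case of the
same computation is the Lidskii formula of Baldoni and Vergne
\cite{baldoni_vergne,meszaros_morales}, which turns these values into
mixed volumes.

The idea of combining the Lidskii formula with the Lorentzian
polynomials of Br\"and\'en and Huh \cite{branden_huh} is due to Huh,
Matherne, M\'esz\'aros and St.~Dizier \cite{hmms}. For posets of width
two, Newton's inequalities were derived in \cite{alex_jal} from the
basis polynomials of matroids; see also \cite{rohrle_ulirsch}. The new
ingredients are the formula for the $h^*$-polynomial and the reduction
of flows, which gives access to non-planar posets.

The first three sections define reduced flows, compute their generating
series and prove the inequalities. The last two apply this to posets and
to rooted trees. The facts that we need about Lorentzian polynomials are
stated in an appendix.

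\section{Networks and flows}

\subsection{Notations for graphs}

A \textbf{graph} is a finite directed multigraph whose vertices are
consecutive integers, and whose edges go from a smaller vertex to a
larger one. Every acyclic directed multigraph can be numbered in this
way.

A \textbf{flow} on a graph with edge set $E$ is a map
$f:E\to\RR_{\geq 0}$. The number $f(e)$ is the \textbf{rate} of the edge
$e$. The \textbf{excess} of $f$ at a vertex is the sum of the outgoing
rates minus the sum of the incoming rates. No condition on excesses is
part of the definition.

For $d\in\ZZ^n$, we write $|d|=d_1+\dots+d_n$, which may be negative,
and $x^d=\prod_v x_v^{d_v}$. For $p,\alpha\in\NN^n$, we write
$\binom{p}{\alpha}=\prod_v\binom{p_v}{\alpha_v}$. The coefficient of
$x^d$ is denoted by $[x^d]$.

\subsection{Cells and reduced flows}

A \textbf{system of cells} in a graph is a sequence of pairs
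$(\lambda_c,\mu_c)$, for $1\leq c\leq r$, where $\lambda_c$ and $\mu_c$
are nonempty directed paths with the same two ends, such that, as sets
of edges,
\begin{equation}
  \label{cells}
  \lambda_c\cap\lambda_{c'}=\emptyset\ \text{ if } c<c',
  \qquad
  \lambda_c\cap\mu_{c'}=\emptyset\ \text{ if } c\leq c'.
\end{equation}
The empty system is allowed, and is the only one needed for ordinary
flow polytopes.

A flow is \textbf{reduced} if, for every $c$, it vanishes on at least
one edge of $\lambda_c$.

Let $\delta_c\in\ZZ^E$ be the indicator vector of $\mu_c$ minus that of
$\lambda_c$, and let $L$ be the real span of the $\delta_c$. Adding an
element of $L$ does not change any excess.

\begin{lemma}
  \label{reduction}
  The space $L$ has dimension $r$. For every flow $f$, there is exactly
  one reduced flow in $f+L$. Every reduced flow in $\ZZ^E+L$ is
  integral.
\end{lemma}
\begin{proof}
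  By \eqref{cells}, the value of $\sum\theta_c\delta_c$ on an edge $e$
  of $\lambda_c$ is
  \begin{equation}
    \label{triangular}
    -\theta_c+\sum_{c'<c,\ e\in\mu_{c'}}\theta_{c'} .
  \end{equation}
  Hence the $\delta_c$ are linearly independent.

  Starting from $f$, for $c=1,\dots,r$ in this order, add $\delta_c$
  multiplied by the current minimal rate on $\lambda_c$. Step $c$
  creates a zero on $\lambda_c$ and does not modify $\lambda_{c'}$ for
  $c'<c$. The result is a reduced flow.

  Suppose that two flows differ by $\sum\theta_c\delta_c$, and let $c$
  be the first index with $\theta_c\neq0$. By \eqref{triangular}, they
  differ on $\lambda_c$ by a nonzero constant, so they cannot both be
  reduced.

  Finally, let $g+\sum\theta_c\delta_c$ be a reduced flow, with
  $g\in\ZZ^E$. Evaluating on an edge of $\lambda_c$ where this flow
  vanishes, one finds by induction on $c$ that $\theta_c\in\ZZ$.
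\end{proof}

For $i<j$, let $m_{ij}\in\ZZ$ be the number of edges from $i$ to $j$
minus the number of cells from $i$ to $j$. Set
\begin{equation}
  \label{degrees}
  \ind_v=\sum_{i<v}m_{iv}\quad\text{and}\quad \outd_v=\sum_{j>v}m_{vj}.
\end{equation}
Without cells, these are the usual degrees.

\begin{lemma}
  \label{positive_degrees}
  If $v$ has an outgoing edge, then $\outd_v\geq1$. If $v$ has an
  incoming edge, then $\ind_v\geq 1$.
\end{lemma}
\begin{proof}
  Suppose that some cells start at $v$. The first edges of their paths
  $\lambda_c$, and the first edge of $\mu_c$ for the last of these
  cells, are all distinct by \eqref{cells}. So more edges than cells
  start at $v$. The other statement is symmetric.
\end{proof}

Let $K(d)$ be the number of reduced integral flows whose vector of
excesses is $d$. It is finite, and vanishes unless $|d|=0$. Without
cells, $K$ is the Kostant partition function of the graph.

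\begin{lemma}
  \label{product}
  One has
  \begin{equation}
    \sum_d K(d)\,x^d=\prod_{i<j}(1-x_i/x_j)^{-m_{ij}},
  \end{equation}
  where every factor is expanded in powers of $x_i/x_j$.
\end{lemma}
\begin{proof}
  The series of all integral flows is the product of
  $(1-x_i/x_j)^{-1}$ over the edges $i\to j$. If $\lambda_c$ goes from
  $i$ to $j$, forcing all its rates to be positive multiplies the series
  by $x_i/x_j$. Forbidding this multiplies it by $1-x_i/x_j$. These
  conditions are independent, because the $\lambda_c$ are disjoint.
\end{proof}

Numerators of this kind already appear in Greene's formula for planar
posets \cite{greene}.

\subsection{Reduced flow polytopes}

A \textbf{network} is a graph with vertices $0,1,\dots,n+1$ and at least
one edge, in which each of the \textbf{inner vertices} $1,\dots,n$ has
an incoming edge and an outgoing edge. The vertex $0$ is the source and
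$n+1$ is the sink. The \textbf{value} of a flow is its excess at the
source.

The \textbf{flow polytope} is the set of flows of value $1$ and excess
$0$ at every inner vertex. It is the convex hull of the paths from the
source to the sink. Every edge lies on such a path, so its dimension is
$\#E-n-1$.

Given a system of cells, the \textbf{reduced flow polytope} is the image
of the flow polytope in $\RR^E/L$. It is a lattice polytope for the
image of $\ZZ^E$, of dimension
\begin{equation}
  \label{dimension}
  D=\#E-r-n-1=\sum_{v=0}^{n}(\outd_v-1).
\end{equation}

For $d\in\ZZ^n$, let $\Phi_d(z)$ be the generating series, with respect
to the value, of the reduced integral flows having excess $d_v$ at every
inner vertex $v$. Set
\begin{equation}
  h_d(z)=(1-z)^{D+1}\,\Phi_d(z).
\end{equation}
By Lemma \ref{reduction}, the reduced integral flows of value $k$ and
inner excess $0$ are in bijection with the lattice points in the
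$k^{th}$ dilate of the reduced flow polytope. Hence $\Phi_0$ is the
Ehrhart series of this polytope, and $h_0$ is its $h^*$-polynomial.

The inner vertices, with the edges and the cells having both ends among
them, form a graph with a system of cells. We call it the \textbf{inner
graph} and write $K^\circ$ for its function $K$.

\section{Series of flows}

\subsection{A change of variables}

The next lemma holds for arbitrary integers $m_{ij}$, indexed by
$0\leq i<j\leq n+1$. Let $M$ be their sum, and define $\ind_v$ and
$\outd_v$ by \eqref{degrees}. Set
\begin{equation*}
  Z=\prod_{0\leq i<j\leq n+1}(1-x_i/x_j)^{-m_{ij}}
  \quad\text{and}\quad
  Z^\circ(u)=\prod_{1\leq i<j\leq n}(1-u_i/u_j)^{-m_{ij}} .
\end{equation*}

\begin{lemma}
  \label{mobius}
  For every $d\in\ZZ^n$ and every small enough $z$, one has
  \begin{multline}
    \label{eq_mobius}
    (1-z)^{M-n}\,[x^d]\,Z(z,x_1,\dots,x_n,1)\\
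    =[u^d]\ Z^\circ(u)\prod_{v=1}^n
    (1+z/u_v)^{\ind_v-1-d_v}\,(1+u_v)^{\outd_v-1+d_v},
  \end{multline}
  where the last two factors are expanded in powers of $z/u_v$ and
  $u_v$.
\end{lemma}
\begin{proof}
  Let $\rho_v=10^{v-n-1}$ and assume that $|z|\leq\rho_0$. The series
  $Z(z,x_1,\dots,x_n,1)$ converges on the product of the annuli
  $\rho_v/2<|x_v|<2\rho_v$. Its coefficient of $x^d$ is the integral of
  $Z\,x^{-d}\prod_v dx_v/(2\pi\mathrm{i}\,x_v)$ over any product of
  loops that go once around these annuli. We use the loops
  \begin{equation}
    x_v=\frac{u_v+z}{1+u_v}=u_v\,\frac{1+z/u_v}{1+u_v},
    \qquad |u_v|=\rho_v .
  \end{equation}
  They are suitable because $|z/u_v|$ and $|u_v|$ are at most $1/10$.

  For $1\leq i<j\leq n$, one computes that
  \begin{equation*}
    1-\frac{x_i}{x_j}=\frac{(1-z)(1-u_i/u_j)}{(1+u_i)(1+z/u_j)},\qquad
    1-\frac{z}{x_j}=\frac{1-z}{1+z/u_j},\qquad
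    1-x_i=\frac{1-z}{1+u_i}.
  \end{equation*}
  The remaining factor of $Z$ is a power of $1-z$. Therefore
  \begin{equation*}
    Z(z,x_1,\dots,x_n,1)=(1-z)^{-M}Z^\circ(u)
    \prod_{v=1}^n(1+z/u_v)^{\ind_v}(1+u_v)^{\outd_v}.
  \end{equation*}
  On the other hand,
  \begin{equation*}
    x_v^{-d_v}\,\frac{dx_v}{x_v}
    =(1-z)\,(1+z/u_v)^{-1-d_v}(1+u_v)^{-1+d_v}\ u_v^{-d_v}\,\frac{du_v}{u_v}.
  \end{equation*}
  Multiplying these expressions and integrating over the torus
  $|u_v|=\rho_v$, where all the expansions converge, one obtains
  \eqref{eq_mobius}.
\end{proof}

\subsection{A positive formula for the numerator}

Consider a network with a system of cells. A vector $d\in\ZZ^n$ is
\textbf{admissible} if the integers
\begin{equation}
  \label{slots}
  p_v=\ind_v-1-d_v\quad\text{and}\quad q_v=\outd_v-1+d_v
\end{equation}
are nonnegative for all inner vertices. By Lemma
\ref{positive_degrees}, the vector $0$ is always admissible.

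\begin{theorem}
  \label{formula}
  If $d$ is admissible, then $h_d$ is the polynomial
  \begin{equation}
    \label{eq_formula}
    h_d(z)=\sum_{\alpha,\beta\in\NN^n}\binom{p}{\alpha}\binom{q}{\beta}
    K^\circ(d+\alpha-\beta)\,z^{|\alpha|}.
  \end{equation}
\end{theorem}
\begin{proof}
  By Lemma \ref{product}, the series $\Phi_d(z)$ is the coefficient of
  $x^d$ in $Z(z,x_1,\dots,x_n,1)$, and $Z^\circ$ is the generating
  series of $K^\circ$. Moreover $M-n=D+1$ by \eqref{dimension}. It
  remains to expand the binomials in Lemma \ref{mobius}.
\end{proof}

In words, every inner vertex $v$ carries $p_v$ \textbf{input slots} and
$q_v$ \textbf{output slots}, each of capacity one. The polynomial $h_0$
counts the reduced flows on the inner graph that go from input slots to
output slots, according to the number of input slots in use.

For example, let consecutive vertices be joined by two parallel edges,
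with no other edges and no cells. The flow polytope is a cube, and
\eqref{eq_formula} is the description of Eulerian polynomials by
weighted Motzkin paths found by Fran\c{c}on and Viennot
\cite{francon_viennot}. For $n=2$, it gives $(1+z)^2+2z=1+4z+z^2$.

\begin{corollary}
  \label{gamma}
  Assume that $\ind_v=\outd_v$ at every inner vertex, and let
  $\nu=\sum_{v=1}^n(\outd_v-1)$. Then
  $h_0=\sum_k\gamma_k\,z^k(1+z)^{\nu-2k}$ for some nonnegative integers
  $\gamma_k$.
\end{corollary}
\begin{proof}
  In \eqref{eq_mobius}, group the binomials into $\nu$ factors
  $(1+z/u_v)(1+u_v)=(1+z)+u_v+z/u_v$. The series $Z^\circ$ has
  nonnegative coefficients and is homogeneous of degree $0$. So a
  contribution to the constant term uses as many terms $u_v$ as terms
  $z/u_v$.
\end{proof}

\section{Inequalities for flows}

\subsection{Mixed volumes}

In this section and the next one, we fix a graph with vertices
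$1,\dots,n$, where $n\geq1$, and a system of cells in it.

\begin{proposition}
  \label{volume}
  For every large enough integer $N$, the polynomial
  \begin{equation}
    V(w)=\sum_{d_1,\dots,d_n\geq -N}K(d)\,
    \prod_{v=1}^n\frac{w_v^{N+d_v}}{(N+d_v)!}
  \end{equation}
  is Lorentzian.
\end{proposition}
\begin{proof}
  Add a vertex $n+1$, with enough edges from each $v$ to $n+1$ to make
  $\outd_v=N+1$. For $N$ large, every $v$ gets at least one new edge. We
  mark one of them for each $v$. The cells are unchanged.

  For $w\in\RR_{\geq0}^n$, let $F(w)$ be the polytope of flows on the
  new graph with excess $w_v$ at every $v\leq n$. Such a flow decomposes
  into paths ending at $n+1$. Hence $F(w)$ is the Minkowski sum
  $\sum_v w_vF(e_v)$, where $e_1,\dots,e_n$ is the standard basis.

  Let $\pi$ be the linear map that forgets the marked edges and then
  takes the quotient by $L$. Its target has dimension
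  $\sum_v(\outd_v-1)=nN$. It contains the lattice $\Lambda$ of images of
  integer vectors, and we normalise the volume by $\Lambda$.

  Let $w\in\NN^n$. In $F(w)$, the rates of the marked edges are integral
  affine functions of the other rates. By Lemma \ref{reduction}, the map
  $\pi$ is therefore a bijection from the reduced integral flows in
  $F(w)$ to $\pi F(w)\cap\Lambda$. We count these flows with Lemma
  \ref{product} and Lemma \ref{mobius}, taking all $m_{0j}=0$ and $z=0$:
  \begin{equation}
    \label{lidskii}
    \#\big(\pi F(w)\cap\Lambda\big)
    =[u^w]\,Z^\circ(u)\prod_v(1+u_v)^{N+w_v}
    =\sum_{d_1,\dots,d_n\geq-N}K(d)\prod_v\binom{N+w_v}{N+d_v}.
  \end{equation}
  This sum is finite, and its nonzero terms have degree $nN$ in $w$,
  because $K(d)\neq0$ forces $|d|=0$. Replace $w$ by $kw$, divide by
  $k^{nN}$ and let $k$ go to infinity. One gets
  \begin{equation*}
    V(w)=\vol\Big(\sum_v w_v\,\pi F(e_v)\Big)
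  \end{equation*}
  for all $w\in\NN^n$. So $V$ is the volume polynomial of a family of
  convex bodies, and it is Lorentzian by (L1).
\end{proof}

Without cells, \eqref{lidskii} is the Lidskii formula of
\cite{baldoni_vergne}, and this argument is the one of \cite{hmms}.

\subsection{Slots}

\begin{theorem}
  \label{slot_theorem}
  Let $p,q\in\NN^n$ and $d\in\ZZ^n$. The polynomial
  \begin{equation}
    \label{slot_poly}
    \sum_{\alpha,\beta\in\NN^n}\binom{p}{\alpha}\binom{q}{\beta}
    K(d+\alpha-\beta)\,z^{|\alpha|}
  \end{equation}
  is zero or ultra-log-concave of order $|q|-|d|$. If $z^{|\alpha|}$ is
  replaced by $z^{|\beta|}$, the same holds with order $|p|+|d|$.
\end{theorem}
\begin{proof}
  Let $A$ and $B$ be disjoint sets of slots, with $p_v$ elements of $A$
  and $q_v$ elements of $B$ located at $v$. Write $v(\sigma)$ for the
  location of a slot $\sigma$, and $e_S=\sum_{\sigma\in S}e_{v(\sigma)}$
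  for a set $S$ of slots. Introduce one variable $y_\sigma$ for each
  slot.

  Take $N$ large enough for Proposition \ref{volume} to hold, and such
  that $d_v-q_v\geq-N$ for all $v$. Let $\mathbf{N}=(N,\dots,N)$ and
  \begin{equation*}
    g=\Big(\sum_{d'_1,\dots,d'_n\geq-N}K(d')\,w^{\mathbf{N}+d'}\Big)
    \prod_{\sigma\in A\cup B}\big(w_{v(\sigma)}+y_\sigma\big).
  \end{equation*}
  The normalisation of the first factor is $V$, which is Lorentzian. The
  other factors are linear forms with nonnegative coefficients. By (L2),
  the normalisation $\nor(g)$ is Lorentzian.

  The coefficient of $w^{\mathbf{N}+d+p}$ in $g$ is
  \begin{equation}
    \Theta=\sum_{S\subseteq A,\ S'\subseteq B}K(d+e_S-e_{S'})
    \prod_{\sigma\in S}y_\sigma\prod_{\sigma\in B\setminus S'}y_\sigma .
  \end{equation}
  Applying the derivative $\partial_w^{\mathbf{N}+d+p}$ to $\nor(g)$ and
  setting $w=0$ gives $\nor(\Theta)$, which is thus Lorentzian by (L3).
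  But $\Theta$ has degree at most one in each variable, so
  $\nor(\Theta)=\Theta$.

  Every nonzero term of $\Theta$ satisfies $\#S'=\#S+|d|$, and so has
  degree $|q|-|d|$. Set $y_\sigma=z$ for $\sigma\in A$ and $y_\sigma=z'$
  for $\sigma\in B$. By (L3), one obtains a Lorentzian polynomial in $z$
  and $z'$. It is the homogenisation of \eqref{slot_poly} in degree
  $|q|-|d|$, and (L4) gives the first statement.

  For the second one, reverse all the edges and all the paths in the
  cells. This replaces $K(d)$ by $K(-d)$. One then applies the first
  statement to $(q,p,-d)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
  \label{main}
  Consider a network with a system of cells, and an admissible vector
  $d$. The polynomial $h_d$ is zero or ultra-log-concave of order
  \begin{equation}
    \nu=\sum_{v=1}^n(\outd_v-1)=D-(\outd_0-1).
  \end{equation}
  In particular, the $h^*$-polynomial of every flow polytope, and of
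  every reduced flow polytope, is ultra-log-concave of order the
  dimension of the polytope.
\end{theorem}
\begin{proof}
  If $n=0$, then $h_d=1$. Otherwise, Theorem \ref{formula} shows that
  $h_d$ is the polynomial \eqref{slot_poly} for the inner graph, and
  $|q|-|d|=\nu$ by \eqref{slots}. So Theorem \ref{slot_theorem} applies.
  For the last statement, take $d=0$ and use (L5), since $\nu\leq D$.
\end{proof}

\section{Descents of linear extensions}

\subsection{Notations for posets}

Let $P$ be a poset with $s\geq1$ elements. A \textbf{labelling} is a
bijection $\omega:P\to\{1,\dots,s\}$. It is \textbf{natural} if it is
increasing. Reading the labels along a linear extension of $P$ gives a
permutation. Let $W_{P,\omega}(z)$ be the generating polynomial of these
permutations by number of descents.

Let $\Omega(k)$ be the number of maps $y:P\to\{0,\dots,k\}$ such that,
for every cover relation $a<a'$, one has $y(a)\leq y(a')$, with strict
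inequality if $\omega(a)>\omega(a')$. By the theory of $P$-partitions
\cite[\S 3.15]{stanley},
\begin{equation}
  \label{order_poly}
  \sum_{k\geq0}\Omega(k)z^k=\frac{W_{P,\omega}(z)}{(1-z)^{s+1}} .
\end{equation}
All natural labellings therefore give the same polynomial, denoted by
$W_P$.

\subsection{Posets of dimension two}

A poset has \textbf{dimension at most two} if its order is the
intersection of two total orders. It is then an induced subposet of
$\{1,\dots,s\}^2$, with the product order. Posets of width two and
series-parallel posets are examples.

\begin{theorem}
  \label{dim_two}
  If $P$ has $s$ elements and dimension at most two, then $W_P$ is the
  $h^*$-polynomial of a reduced flow polytope of dimension $s$. It is
  therefore ultra-log-concave of order $s$.
\end{theorem}
\begin{proof}
  Consider the square grid with vertices $(i,j)$ for $0\leq i,j\leq s$,
  with edges oriented to the east and to the south. This is a network
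  with source $(0,s)$ and sink $(s,0)$. Name each unit square after its
  north-east corner, so that $P$ is a set of unit squares.

  Let $y$ be a weakly increasing map from $\{1,\dots,s\}^2$ to
  $\{0,\dots,k\}$. Extend it by $0$ beyond the west and south sides of
  the grid, and by $k$ beyond the east and north sides. Give to every
  edge the rate equal to the value of $y$ on its north or east side,
  minus the value on its other side. This is a bijection onto the
  integral flows of value $k$ and inner excess $0$. The inverse is
  obtained by summing rates along the columns.

  To every square $c=(i,j)$ \emph{not} in $P$, attach a cell. The path
  $\lambda_c$ follows the west and south sides of $c$, and the path
  $\mu_c$ follows its north and east sides. The $\lambda_c$ are
  disjoint, and $\mu_{(i,j)}$ can only meet $\lambda_{(i+1,j)}$ and
  $\lambda_{(i,j+1)}$. Listing the cells by increasing $i+j$, one gets a
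  system of cells.

  The two rates on $\lambda_{(i,j)}$ are $y(i,j)-y(i-1,j)$ and
  $y(i,j)-y(i,j-1)$. So the flow is reduced if and only if
  \begin{equation*}
    y(i,j)=\max\big(y(i-1,j),\,y(i,j-1)\big)
    \quad\text{for all }(i,j)\notin P .
  \end{equation*}
  By induction on $i+j$, this is equivalent to
  \begin{equation*}
    y(c)=\max\big(\{0\}\cup\{y(a)\mid a\in P,\ a\leq c\}\big)
    \quad\text{for every square } c .
  \end{equation*}
  Restriction to $P$ is thus a bijection from these maps to the weakly
  increasing maps from $P$ to $\{0,\dots,k\}$. Hence $\Phi_0$ is the
  series \eqref{order_poly} for a natural labelling.

  Finally, $\outd_v-1$ is $1$ if $v$ is the north-west corner of a
  square of $P$, and $0$ for every other vertex except the sink. So
  $D=s$ and $h_0=W_P$. One concludes with Theorem \ref{main}.
\end{proof}

\begin{corollary}
  For every permutation $w$ of $\{1,\dots,s\}$, the generating
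  polynomial by descents of the permutations below $w$ in the right weak
  order is ultra-log-concave of order $s$.
\end{corollary}
\begin{proof}
  Intersect the usual order on $\{1,\dots,s\}$ with the order in which
  the letters appear in $w$. The linear extensions of this naturally
  labelled poset are the permutations whose inversions, seen as pairs of
  letters, are inversions of $w$.
\end{proof}

\subsection{Labelled planar posets}

Let $\hat P$ be $P$ with a new minimum $\hat0$ and a new maximum
$\hat1$. The poset $P$ is \textbf{strongly planar} if the Hasse diagram
of $\hat P$ can be drawn in the plane with edges going upwards and
without crossings.

We recall the classical duality, used in \cite{mms} to identify the
order polytope of $P$ with a flow polytope. The dual network has as
inner vertices the bounded faces of the drawing. Its source and sink are
the left and right outer regions. It has one edge crossing every cover
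relation of $\hat P$ from left to right. Every bounded face is bordered
by two chains with the same ends, and its incoming and outgoing edges
cross the left chain and the right chain respectively. Taking
differences along cover relations is a bijection from maps
$y:\hat P\to\ZZ$ with $y(\hat0)=0$ to elements of $\ZZ^E$ with inner
excess $0$, and $y(\hat1)$ becomes the value. By Euler's formula, $D=s$.

\begin{theorem}
  \label{planar}
  If $P$ is strongly planar with $s$ elements, then $W_{P,\omega}$ is
  ultra-log-concave of order $s$ for every labelling $\omega$.
\end{theorem}
\begin{proof}
  Set $\omega(\hat0)=0$ and $\omega(\hat1)=s+1$. Call an edge of the
  dual network \emph{strict} if it crosses a cover relation $a<a'$ with
  $\omega(a)>\omega(a')$, and \emph{weak} otherwise. The maps counted by
  $\Omega(k)$ correspond to the integral flows of value $k$ and inner
  excess $0$ that are positive on the strict edges.

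  Subtract $1$ from the rate of every strict edge. The excess at an
  inner vertex $v$ becomes the number $d_v$ of its strict incoming edges
  minus the number of its strict outgoing edges. The value decreases by
  the number $\ell$ of strict edges leaving the source. By
  \eqref{order_poly}, one gets $W_{P,\omega}=z^\ell h_d$.

  Let us check that $d$ is admissible. The integer $p_v+1$ is the number
  of weak incoming edges plus the number of strict outgoing edges at
  $v$. If it were zero, the labels would decrease along the left chain
  of the face $v$ and increase along its right chain. This is
  impossible, as the two chains have the same ends. So $p_v\geq0$, and
  symmetrically $q_v\geq0$.

  By Theorem \ref{main}, the polynomial $h_d$ is ultra-log-concave of
  order $s-(\outd_0-1)$. The lowest edge leaving the source is weak, so
  $\ell\leq\outd_0-1$. The result follows from (L5).
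\end{proof}

The boxes of a skew Young diagram form a strongly planar poset. Label
them row by row, from the last row to the first one, and from left to
right in each row. The linear extensions are then the standard tableaux,
with their usual descents.

\begin{corollary}
  For every skew shape with $s$ boxes, the generating polynomial of its
  standard tableaux by descents is ultra-log-concave of order $s$.
\end{corollary}

Our method needs a generating series whose factors all have the form
$(1-x_i/x_j)^{\pm1}$. We do not know such a series for a general poset.

\begin{question}
  Is $W_{P,\omega}$ ultra-log-concave of order $\#P$ for every labelled
  poset?
\end{question}

\section{Flows on rooted trees}

\subsection{Inductive description}

We recall the definitions of \cite{chapoton}. Orient the edges of a
rooted tree $T$ towards the root. Let $k_v$ be the number of children of
a vertex $v$, and write $B_+(T_1,\dots,T_k)$ for the tree obtained by
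grafting $T_1,\dots,T_k$ on a new root.

A \textbf{tree flow} gives a rate in $\NN$ to every edge, and an
\textbf{exit rate} in $\NN$ to an extra edge leaving the root, in such a
way that every vertex has excess at least $-1$. Vertices of excess $-1$
are \textbf{outputs}, and each of them has weight $b$. The polynomial
$\xE_T(b)$ counts the tree flows with exit rate $0$. The polynomial
$\xF_T(b)$ counts those with exit rate $1$ and all rates positive.

Let $\xE_{T,t}$ be the generating series of all tree flows, where $t$
records the exit rate. Let $t\,C_T$ be the same series for the tree
flows whose rates, including the exit rate, are all positive. The
constant terms of $\xE_{T,t}$ and $C_T$ with respect to $t$ are $\xE_T$
and $\xF_T$.

The possible excesses at one vertex are enumerated by
$\kappa=1/(1-t)+b/t$. Write $[\ \cdot\ ]_{\geq j}$ for the part of
degree at least $j$ of a Laurent series, and set
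\begin{equation}
  Ug=[\kappa\,g]_{\geq0}=\frac{g}{1-t}+b\,\frac{g-g(0)}{t}
\end{equation}
for a power series $g$ in $t$. For $T=B_+(T_1,\dots,T_k)$, the choice of
the excess at the root gives the equations of \cite{chapoton}:
\begin{equation}
  \label{recursion}
  \xE_{T,t}=U\Big(\prod_i\xE_{T_i,t}\Big)
  \quad\text{and}\quad
  t\,C_T=\Big[\kappa\prod_i t\,C_{T_i}\Big]_{\geq1}.
\end{equation}

\subsection{Inequalities for flow polynomials}

Let $K_T$ be the function $K$ of the tree $T$, seen as a graph without
cells and without the extra edge.

\begin{proposition}
  \label{tree_slots}
  Let $q_v$ be $0$ if $v$ is a leaf and $1$ otherwise, and let
  $d_v=k_v-1$. Then
  \begin{equation}
    \xE_T=\sum_{\alpha,\beta}\binom{k}{\alpha}\binom{q}{\beta}
    K_T(\alpha-\beta)\,b^{|\beta|}
    \quad\text{and}\quad
    \xF_T=\sum_{\alpha,\beta\in\{0,1\}^T}K_T(d+\alpha-\beta)\,b^{|\beta|}.
  \end{equation}
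\end{proposition}
\begin{proof}
  Let $u=t/(1-t)$, so that $\kappa=(1+u)(1+b/u)$. In this proof, all
  truncations are taken with respect to $u$.

  One has $Ug=(1+u)\,[(1+b/u)\,g]_{\geq0}$. Hence the series
  $G_T=\xE_{T,t}/(1+u)$ satisfy
  \begin{equation*}
    G_{B_+(T_1,\dots,T_k)}=\Big[(1+u)^k(1+b/u)\prod_iG_{T_i}\Big]_{\geq0}.
  \end{equation*}
  By induction, the coefficient of $u^j$ in $G_T$ counts the following
  data. At every vertex $v$, one uses $\alpha_v$ of $k_v$ input slots
  and $\beta_v\in\{0,1\}$ output slots, with weight $b^{\beta_v}$. The
  rates determined by the excesses $\alpha-\beta$ must be nonnegative,
  and the exit rate must be $j$. At a leaf, this forces $\beta_v=0$.
  Taking $j=0$ gives the first formula.

  Since $1/t=1+1/u$, the polynomials in $1/t$ are the polynomials in
  $1/u$. So the truncation $[\ \cdot\ ]_{\geq1}$ is the same for $t$ and
  for $u$. Moreover $\xF_T$ is the coefficient of $u$ in $t\,C_T$. By
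  \eqref{recursion}, it counts with weight $b^{|\beta|}$ the pairs
  $\alpha,\beta\in\{0,1\}^T$ for which the excesses $\alpha-\beta$
  determine positive rates and exit rate $1$. Subtracting $1$ from all
  rates adds $k_v-1$ to the excess at $v$. This gives the second
  formula.
\end{proof}

Join a source to every vertex of $T$ by one edge, and add edges to a
sink until every vertex $v$ has $q_v+1$ outgoing edges. By Theorem
\ref{formula}, the first formula says that $\xE_T$ is the
$h^*$-polynomial of the flow polytope of this network.

\begin{theorem}
  \label{tree_ulc}
  The polynomial $\xE_T$ is ultra-log-concave of order the number of
  non-leaf vertices of $T$, which is its degree. The polynomial $\xF_T$
  is zero or ultra-log-concave of order $\#T-1$.
\end{theorem}
\begin{proof}
  Apply Theorem \ref{slot_theorem} to Proposition \ref{tree_slots}. For
  $\xE_T$, one has $|\alpha|=|\beta|$ and the order is $|q|$, which is
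  the degree by \cite{chapoton}. For $\xF_T$, use the second statement
  of the theorem, with $|p|=\#T$ and $|d|=-1$.
\end{proof}

Writing $\kappa=(1+b)+u+b/u$ in the proof of Proposition
\ref{tree_slots}, one also finds that
\begin{equation}
  \xF_T=\sum_j\gamma_j\,b^j(1+b)^{\#T-1-2j},
\end{equation}
where $\gamma_j$ is the number of tree flows counted by $\xF_T$ that
have $j$ outputs and all excesses in $\{-1,0,1\}$. This accounts for the
symmetry of the coefficients of $\xF_T$, which was obtained by induction
in \cite{chapoton}.

\subsection{Zeroes of flow polynomials}

For positive integers $\ell$ and $m$, consider the truncated binomial
\begin{equation}
  B_{\ell,m}(\zeta)=\sum_{j=0}^m\binom{\ell+m}{j}\zeta^j .
\end{equation}

\begin{lemma}
  \label{szego}
  The positive rational multiples of the zeroes of the polynomials
  $B_{\ell,m}$ are dense in $\CC$.
\end{lemma}
\begin{proof}
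  The closure $X$ of this set is stable under multiplication by positive
  real numbers. When $\ell$ goes to infinity, $B_{\ell,m}(\zeta/\ell)$
  tends to $\sum_{j\leq m}\zeta^j/j!$, so $X$ contains the zeroes of
  this polynomial. By a theorem of Szeg\H{o} \cite{szego}, these zeroes,
  divided by $m$, accumulate at every point of the curve defined by
  $|\zeta e^{1-\zeta}|=1$ and $|\zeta|\leq1$. This closed curve
  surrounds the origin, hence $X=\CC$.
\end{proof}

Let $g_0,g_1,g_2$ be in $\ZZ[b][[t]]$, and let $R_i=g_i'(0)/g_i(0)$,
where the derivative and the evaluation are with respect to $t$. Given
positive integers $\ell,m,n_1,n_2,N$, define a polynomial in $b$ by
\begin{equation}
  \label{def_PN}
  P_N=[t^0]\ U^m\Big(g_2^{\,n_2N}\ U^\ell\big(g_1^{\,n_1N}g_0\big)\Big).
\end{equation}

\begin{lemma}
  \label{limit}
  Uniformly on compact sets of values of $b$ where none of $b$,
  $g_0(0)$, $g_1(0)$, $g_2(0)$ and $R_1$ vanishes, one has
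  \begin{equation}
    \lim_{N\to\infty}
    \frac{P_N}{(bN)^{\ell+m}\,g_0(0)\,g_1(0)^{n_1N}g_2(0)^{n_2N}}
    =\frac{(n_1R_1)^{\ell+m}}{(\ell+m)!}\,
    B_{\ell,m}\Big(\frac{n_2R_2}{n_1R_1}\Big).
  \end{equation}
\end{lemma}
\begin{proof}
  Substitute $t=w/N$. Coefficient by coefficient, $g_0/g_0(0)$ tends to
  $1$ and $(g_i/g_i(0))^{n_iN}$ tends to $e^{n_iR_iw}$ for $i=1,2$. The
  operator $U/(bN)$ tends to the shift $g\mapsto(g-g(0))/w$. Only the
  coefficients of degree at most $\ell+m$ matter. The limit is therefore
  \begin{equation*}
    [w^m]\ e^{n_2R_2w}\sum_{i\geq0}\frac{(n_1R_1)^{\ell+i}}{(\ell+i)!}\,w^i
    =\sum_{j=0}^m\frac{(n_1R_1)^{\ell+m-j}\,(n_2R_2)^j}{(\ell+m-j)!\ j!},
  \end{equation*}
  which is the stated expression.
\end{proof}

\begin{theorem}
  \label{dense}
  The zeroes of the polynomials $\xE_T$, where $T$ runs over all rooted
  trees, are dense in $\CC$. So are the zeroes of the nonzero
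  polynomials $\xF_T$.
\end{theorem}
\begin{proof}
  Let $X_1$ and $X_2$ be the rooted trees with one and two vertices. By
  \eqref{recursion}, one has
  \begin{equation*}
    \xE_{X_1,t}=C_{X_1}=\frac{1}{1-t}
    \quad\text{and}\quad
    \xE_{X_2,t}=C_{X_2}=\frac{1+b-bt}{(1-t)^2}.
  \end{equation*}
  We first realise both kinds of polynomials in the form
  \eqref{def_PN}.

  Take a linear tree with vertices $v_1,\dots,v_{\ell+m}$, numbered from
  the leaf to the root. Graft $n_1N$ copies of $X_1$ on $v_1$, and
  $n_2N$ copies of $X_2$ on $v_{\ell+1}$. For the resulting tree,
  $\xE_T=P_N$ with $g_0=1$, $g_1=\xE_{X_1,t}$ and $g_2=\xE_{X_2,t}$. In
  this case
  \begin{equation*}
    R_1=1\quad\text{and}\quad \frac{R_2}{R_1}=\frac{2+b}{1+b}.
  \end{equation*}

  Next, \eqref{recursion} gives $C_{B_+(T)}=UC_T$ and
  $C_{B_+(T,X)}=t\kappa\,C_X\,C_T$. Starting from $X_1$, apply $n_1N$
  times $T\mapsto B_+(T,X_1)$, then $\ell$ times $T\mapsto B_+(T)$, then
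  $n_2N$ times $T\mapsto B_+(T,X_2)$, and finally $m$ times
  $T\mapsto B_+(T)$. For the resulting tree, $\xF_T=P_N$ with
  $g_0=C_{X_1}$, $g_1=t\kappa\,C_{X_1}$ and $g_2=t\kappa\,C_{X_2}$. In
  this case
  \begin{equation*}
    R_1=\frac{1+b}{b}\quad\text{and}\quad
    \frac{R_2}{R_1}=\frac{1+3b+b^2}{(1+b)^2}.
  \end{equation*}

  In both cases, Lemma \ref{limit} applies outside $\{0,-1\}$, and
  $R_2/R_1$ is not constant. Let $O$ be an open disc avoiding $0$ and
  $-1$. Its image by $R_2/R_1$ is open. By Lemma \ref{szego}, one can
  choose $\ell,m,n_1,n_2$ such that the limit in Lemma \ref{limit}
  vanishes at some point of $O$. This limit is not identically zero. By
  Hurwitz's theorem, for large $N$ the polynomial $P_N$ is nonzero and
  has a zero in $O$.
\end{proof}

For instance, the zeroes of $B_{1,2}=1+3\zeta+3\zeta^2$ are not real.
Taking $\ell=1$, $m=2$ and $n_1=n_2=1$ in the first construction, one
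gets trees of height $3$ for which $\xE_T$ has non-real zeroes when $N$
is large.

\appendix
\section{Appendix}

We use the Lorentzian polynomials of Br\"and\'en and Huh
\cite{branden_huh} only through the properties below. They are
homogeneous polynomials with nonnegative coefficients. They include the
zero polynomial and all linear forms with nonnegative coefficients. The
\textbf{normalisation} $\nor$ is the linear map sending every monomial
$\prod_i w_i^{a_i}$ to $\prod_i w_i^{a_i}/a_i!$.

\begin{itemize}
\item[(L1)] If $Q_1,\dots,Q_n$ are convex bodies in a Euclidean space,
  the polynomial $\vol(w_1Q_1+\dots+w_nQ_n)$ is Lorentzian
  \cite[Th.~4.1]{branden_huh}.
\item[(L2)] If $\nor(g_1)$ and $\nor(g_2)$ are Lorentzian, so is
  $\nor(g_1g_2)$ \cite[Cor.~3.8]{branden_huh}.
\item[(L3)] The Lorentzian property is preserved by partial derivatives,
  and by substituting for the variables linear forms with nonnegative
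  coefficients, possibly zero \cite[Th.~2.10 and Cor.~2.11]{branden_huh}.
\item[(L4)] The polynomial $\sum_{k=0}^\nu h_kz^kz'^{\,\nu-k}$ is
  Lorentzian if and only if $\sum_kh_kz^k$ is ultra-log-concave of order
  $\nu$ \cite[Ex.~2.26]{branden_huh}.
\item[(L5)] If $h$ is ultra-log-concave of order $\nu$, then $h$ and
  $zh$ are ultra-log-concave of order $\nu+1$. This follows from (L4),
  because products of Lorentzian polynomials are Lorentzian
  \cite[Th.~2.30 and Cor.~2.32]{branden_huh}.
\end{itemize}

\end{document}
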